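\documentclass[pre,reprint,onecolumn]{revtex4-2}
\usepackage{amssymb,amsmath}

\begin{document}

\title{Kinetic theory of soliton-driven chaos in the Fermi-Pasta-Ulam-Tsingou chain}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In Fermi-Pasta-Ulam-Tsingou (FPUT) chains close to the Toda chain, the largest Lyapunov exponent vanishes as a power of the energy density. Simulations give powers near $1.5$, $1.9$ and $2.2$ for the $\alpha+\beta$, $\beta_T$ and $\gamma_T$ chains. A stochastic model with numerically fitted ingredients reproduces these values, but they have not been derived. We obtain them from kinetic theory, by treating the tallest thermal soliton as a particle in the random potential of the phonons and computing the intensity of this potential. If the interaction departs from the Toda one at order $r^m$, the power is $(9m+5)/27$ for even $m$ and $(3m+2)/9$ for odd $m$. This gives $41/27$, $17/9$ and $59/27$ for the three chains. We also find the prefactors and a logarithmic growth with the system size. The theory has no adjustable parameter.
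\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Many-body systems near an integrable limit are usually described through the conserved quantities of that limit, which evolve slowly once integrability is broken. Long before these quantities relax, neighboring trajectories separate exponentially. A theory of this early stage has to answer two questions: (A) Which modes of the integrable system become unstable? (B) What drives them, and how strongly?

The Fermi-Pasta-Ulam-Tsingou (FPUT) chain is the standard setting for these questions. Its chaos is measured by the largest Lyapunov exponent
\begin{equation}
\lambda=\lim_{t\to\infty}\frac1t\ln\frac{|\delta\mathbf x(t)|}{|\delta\mathbf x(0)|},
\end{equation}
where $\delta\mathbf x$ is a tangent vector in phase space. At small energy density $\epsilon$ one observes $\lambda\sim\epsilon^\nu$. When the nearest integrable model is the linear chain, a geometric theory gives the observed $\nu$~\cite{CLP,BPP}. When the potential has a cubic term, the nearest integrable model is the Toda chain~\cite{FFM}, and that theory fails. For three chains of this kind, called $\alpha+\beta$, $\beta_T$ and $\gamma_T$, Benettin, Pasquali and Ponno measured $\nu\approx3/2$, $1.9$ and $2.2$, together with a possible logarithmic dependence on the size $N$, and left these findings unexplained~\cite{BPP}.

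Lam and Kurchan showed that an integrable system driven by weak noise has a Lyapunov exponent proportional to the cube root of the noise intensity~\cite{LK}. Goldfriend applied this idea to the FPUT chain and gave a numerical answer to question (A): it is enough to drive one Toda soliton mode~\cite{G}. He recovered the three powers by combining power laws fitted to simulations at $N=1023$. Recent work extends the numerics to the full Lyapunov spectrum~\cite{PF}. To our knowledge, question (B) has remained open and the powers have not been derived.

The main result of this paper is an analytic answer to question (B). Let the potential differ from the Toda one by $g\,r^m/m+O(r^{m+1})$, with $m\ge4$. We find, as $\epsilon\to0$,
\begin{equation}
\lambda\simeq
\begin{cases}
0.262\,|g_3|^{2/3}\,\epsilon^{41/27}\,\Lambda^{14/27}, & m\ \text{even},\\[2pt]
0.250\,|g_4|^{2/3}\,\epsilon^{17/9}\,\Lambda^{5/9}\,\ell^{2/3}, & m\ \text{odd}.
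\end{cases}
\label{eq:main}
\end{equation}
Here $\Lambda\simeq\ln(N\epsilon^{1/3})$ and $\ell\simeq\frac13\ln(1/\epsilon)$. The couplings $g_3\propto g\,\epsilon^{(m-4)/2}$ and $g_4\propto g\,\epsilon^{(m-5)/2}$ are given in Eq.~\eqref{eq:g34}. Up to logarithms, therefore,
\begin{equation}
\nu=\frac{9m+5}{27}\quad(m\ \text{even}),\qquad \nu=\frac{3m+2}{9}\quad(m\ \text{odd}).
\label{eq:nu}
\end{equation}

The derivation is asymptotic, in the sense usual in kinetic theory, and is not a mathematical proof. It uses two assumptions.
\begin{itemize}
\item[(H1)] \emph{Golden rule.} Correlations of the integrability-breaking force may be evaluated in the Toda dynamics and expanded in the thermal amplitude.
\item[(H2)] \emph{Soliton dominance.} The largest exponent of the chain is that of its tallest soliton. This is the picture supported by the simulations of Ref.~\cite{G}.
\end{itemize}
The constants and the powers of $\Lambda$ in Eq.~\eqref{eq:main} rely on both. The powers in Eq.~\eqref{eq:nu} also follow from a weaker form of (H2). We have performed no simulations, and all data quoted below are from Refs.~\cite{BPP,G}.

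Section~\ref{sec:models} introduces the chains and their thermal solitons, and Sec.~\ref{sec:eff} derives the random model. In Sec.~\ref{sec:results} we compute its parameters, obtain Eq.~\eqref{eq:main} and compare with the data. Section~\ref{sec:diss} discusses limitations. The appendices contain the phonon integrals and the estimates of the neglected terms.

\section{The FPUT and the Toda models}
\label{sec:models}

We consider $N$ unit masses between fixed ends,
\begin{equation}
\mathcal H=\sum_{n=1}^N\frac{p_n^2}{2}+\sum_{n=0}^N V(r_n),\qquad r_n=q_{n+1}-q_n,\qquad q_0=q_{N+1}=0 .
\end{equation}
Rescaling $r$, we set the coefficient $\alpha$ of $r^3/3$ to one and write
\begin{equation}
V=V_{\rm Toda}+w,\qquad V_{\rm Toda}(r)=\frac{e^{2r}-1-2r}{4},\qquad w(r)=\frac{g}{m}r^m+O(r^{m+1}).
\end{equation}
The $\alpha+\beta$ chain has $m=4$ and $g=\beta-\frac23$. The $\beta_T$ chain has $m=5$ and $g=-\frac13$, and the $\gamma_T$ chain has $m=6$. The chain is in equilibrium near $r=0$, at a temperature equal to $\epsilon$ to leading order.

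It is convenient to expand the force in Wick (Hermite) polynomials of a Gaussian variable of variance $\epsilon$,
\begin{equation}
w'(r)=\sum_j g_j:\!r^j\!:\,,\qquad g_j=\frac{\langle w^{(j+1)}\rangle}{j!}.
\end{equation}
The constant $g_0$ drops out of the equations of motion. We make $g_1=g_2=0$ by adjusting the stiffness and the cubic coefficient of the reference Toda potential. The adjustment is $O(\epsilon^{(m-2)/2})$ for even $m$ and $O(\epsilon^{(m-3)/2})$ for odd $m$, and it changes our results only by a relative amount $O(\epsilon)$. All remaining coefficients satisfy
\begin{equation}
g_j^2\epsilon^j=O(\epsilon^{m-1}),\qquad\text{and}\qquad g_j^2\epsilon^j=O(\epsilon^{m})\ \text{ if $m-j$ is even}.
\label{eq:gsize}
\end{equation}
The two that will matter are
\begin{equation}
g_3\simeq\binom{m-1}{3}(m-5)!!\,g\,\epsilon^{\frac{m-4}{2}}\quad(m\ \text{even}),\qquad
g_4\simeq\binom{m-1}{4}(m-6)!!\,g\,\epsilon^{\frac{m-5}{2}}\quad(m\ \text{odd}).
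\label{eq:g34}
\end{equation}
Thus $g_3=g$ for $m=4$, $g_4=g$ for $m=5$, and $g_3=10g\epsilon$ for $m=6$.

\subsection{Toda solitons}

Odd reflection turns the chain into a ring of $2N+2$ sites. On this ring the Toda flow conserves the eigenvalues of the Lax matrix~\cite{Flaschka,FFM}
\begin{equation}
(L\psi)_n=\tfrac12e^{r_n}\psi_{n+1}+\tfrac12e^{r_{n-1}}\psi_{n-1}-p_n\psi_n .
\end{equation}
An eigenvalue $\cosh\kappa>1$ with a normalized, localized eigenvector $\psi$ describes a right-moving soliton. Its speed is $v=\sinh\kappa/\kappa$ and its energy is $E=\frac12(\sinh\kappa\cosh\kappa-\kappa)$~\cite{Toda}. The momentum $P$ conjugate to its position $X$ satisfies $dP=dE/v=\kappa\,d\cosh\kappa$. For $\kappa\ll1$ the strain profile is $r_s(n-X)$, with
\begin{equation}
r_s(x)=\frac{\kappa^2}{2\cosh^2\kappa x},\qquad \kappa\psi_n^2\simeq r_s(n-X),\qquad E\simeq P\simeq\frac{\kappa^3}{3},\qquad \frac{dv}{dP}\simeq\frac1{3\kappa}.
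\label{eq:soliton}
\end{equation}

For long waves $L\simeq1+\frac12(\partial_x^2+u)$, where $u=2(r-p)$ is the right-moving field. In the frame moving with the speed of sound, $u$ obeys the Korteweg-de Vries (KdV) equation
\begin{equation}
u_\tau+6uu_x+u_{xxx}=0,\qquad \tau=t/24 .
\label{eq:kdv}
\end{equation}

\subsection{Solitons in the thermal state}

Localized Lax eigenvectors also identify the quasiparticles of the thermal Toda chain~\cite{BCM,Aggarwal}. In equilibrium $u$ is a white noise, $\langle u(x)u(x')\rangle=8\epsilon\,\delta(x-x')$, so the top of the Lax spectrum is given by a classical problem of localization theory~\cite{FL,Halperin}. For $\kappa^3\gg\epsilon$, the number of levels above $\cosh\kappa$ per unit length is $(\kappa/\pi)e^{-\kappa^3/3\epsilon}$. The exponential is the Boltzmann factor of the soliton. In a long system the extreme levels have Poisson statistics, and their eigenfunctions approach the soliton shape~\cite{DL}.

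The tallest soliton on the ring therefore has
\begin{equation}
\kappa^3=3\epsilon\Lambda,\qquad \Lambda=\ln\frac{2N\kappa}{\pi}+O(1).
\label{eq:top}
\end{equation}
We take $N$ between two negative powers of $\epsilon$, specified in Appendix~\ref{app:err}. Then $\Lambda=E/\epsilon$ and $\ell\equiv\ln(1/\kappa)$ are both of order $\ln(1/\epsilon)$. The soliton is thus broad on the lattice scale, and tall compared with thermal waves of the same width.

\section{Effective random model}
\label{sec:eff}

The perturbation $W=\sum_nw(r_n)$ adds $w'(r_n)-w'(r_{n-1})$ to $\dot p_n$, and $\partial\cosh\kappa/\partial p_n=-\psi_n^2$. The soliton momentum therefore obeys the exact equation (see also Ref.~\cite{BN})
\begin{equation}
\dot P=\kappa\sum_n\left(\psi_{n+1}^2-\psi_n^2\right)w'(r_n)=-\partial_XW .
\label{eq:force}
\end{equation}
Here $\partial_X=\{\,\cdot\,,P\}$ is the derivative along the flow generated by $P$. This flow commutes with the Toda dynamics, acts only where $\psi$ is localized, and displaces the soliton. The Toda interaction itself exerts no force, as in the theory of dark solitons in Bose gases, where damping requires broken integrability~\cite{Muryshev}.

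We now write $r_n=r_s(n-X)+\tilde r_n$, where $\tilde r$ is the thermal phonon field, and keep the term of $W$ that is linear in $r_s$. The soliton becomes a particle in a random potential,
\begin{equation}
\dot X=v(P),\qquad \dot P=-\partial_XU,\qquad U(X,t)=\sum_nr_s(n-X)\,w'\big(\tilde r_n(t)\big).
\label{eq:model}
\end{equation}
Co-moving waves with wave numbers of order $\kappa$ are not described by this approximation and are treated separately in Sec.~\ref{sec:comoving}. All other omitted terms are estimated in Appendix~\ref{app:err}.

Consider two trajectories that differ slightly in $(X,P)$. The soliton is faster than every phonon, so it meets the same incoming phonons on both. Linearizing Eq.~\eqref{eq:model} at fixed $U$ gives
\begin{equation}
\delta\ddot X=\xi(t)\,\delta X,\qquad \xi(t)=-\frac1{3\kappa}\,\partial_X^2U(vt,t).
\label{eq:tangent}
\end{equation}
The correlation time of $\xi$ is at most of order $\kappa^{-3}$, the time that the slowest phonons need to cross the soliton. We shall find $\lambda\ll\kappa^3$, so $\xi$ acts as a white noise of intensity
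\begin{equation}
\sigma=\frac{D_2}{9\kappa^2},\qquad D_a\equiv\int_{-\infty}^\infty dt\,\big\langle\partial_X^aU(vt,t)\,\partial_X^aU(0,0)\big\rangle .
\label{eq:sigma}
\end{equation}
The diffusion of $P$ is governed by $D_1$, whereas chaos is governed by $D_2\sim\kappa^2D_1$.

The Lyapunov exponent $\lambda_s$ of Eq.~\eqref{eq:tangent} is known~\cite{Halperin,DG,LK}. The variable $z=\delta\dot X/\delta X$ obeys $\dot z=-z^2+\xi$, and its stationary density is proportional to $\int_0^\infty dy\,\exp[-2y(z-y/2)^2/\sigma-y^3/6\sigma]$. Integrating over $z$ first, we get
\begin{equation}
\lambda_s=\langle z\rangle=\frac{\int_0^\infty y^{1/2}e^{-y^3/6\sigma}dy}{2\int_0^\infty y^{-1/2}e^{-y^3/6\sigma}dy}=c_0\,\sigma^{1/3},\qquad c_0=\frac{6^{1/3}\sqrt\pi}{2\,\Gamma(1/6)}=0.2893 .
\label{eq:c0}
\end{equation}
It remains to compute $D_2$.

\section{Results}
\label{sec:results}

We first compute the spectrum of the phonon force. We then show that its apparently largest part produces no chaos, and evaluate $\lambda$ from the rest.

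\subsection{Autocorrelations of the phonon force}

Harmonic phonons have frequencies $\omega_k=2\sin(k/2)$ and covariance $\langle\tilde r_n(t)\tilde r_0(0)\rangle=\epsilon J_{2n}(2t)$, where $J$ is a Bessel function. By Wick's theorem the connected correlation of $w'(\tilde r)$ is $\sum_jj!\,g_j^2\epsilon^jJ_{2n}(2t)^j$. Inserting this in Eq.~\eqref{eq:sigma} gives
\begin{equation}
D_a=\int\frac{dk}{2\pi}\,k^{2a}\,\hat r_s(k)^2\,\mathcal S(k),\qquad \hat r_s(k)=\frac{\pi k}{2\sinh(\pi k/2\kappa)},
\label{eq:Da}
\end{equation}
with
\begin{equation}
\mathcal S(k)=\sum_{j\ge3}j!\,g_j^2\,\epsilon^jS_j(k),\qquad S_j(k)=\int dt\sum_ne^{ik(vt-n)}J_{2n}(2t)^j .
\label{eq:Sj}
\end{equation}
The function $S_j$ counts the resonances in which $j$ phonons exchange wave number $k$ and frequency $vk$ with the soliton. The factor $\hat r_s$ restricts $k$ to order $\kappa$. For such $k$, Appendix~\ref{app:int} gives $S_3=S_3^++S_3^-$ and
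\begin{equation}
S_3^-=s_3|k|^{-1/3}+O(1),\qquad S_3^+\sim\kappa^{-1},\qquad S_4=\frac{\ell^2}{2\pi^2}+O(\ell),\qquad S_{j\ge5}=O(1),
\label{eq:Sres}
\end{equation}
where, with $B$ the Euler beta function,
\begin{equation}
s_3=\frac{1}{4\pi}B\!\left(\tfrac13,\tfrac12\right)=0.3347 .
\end{equation}
The term $S_3^-$ comes from three phonons that run against the soliton. Their wave numbers are of order $\kappa^{1/3}\gg\kappa$, so they are well described as free waves. The term $S_3^+$ comes from three phonons that run with the soliton and have wave numbers of order $\kappa$.

\subsection{Co-moving long waves}
\label{sec:comoving}

If $S_3^+$ were retained, it would dominate and give $\nu=13/9$ for the $\alpha+\beta$ chain. However, the soliton distorts these waves by an amount of order one, so they must be evolved with the full KdV equation. For them $r=u/4$, and the cubic part of $w'$ contributes to Eq.~\eqref{eq:force} the force
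\begin{equation}
\dot P=-\frac{g_3\kappa}{64}\int\psi^2\,(u^3)_x\,dx .
\label{eq:coforce}
\end{equation}
The Wick counterterm is proportional to $\int\psi^2u_x\,dx$. It vanishes because translating $u$ does not change $\kappa$.

A variation $\delta u$ changes the eigenvalue by $\frac12\int\psi^2\delta u\,dx$, and this change is conserved by the linearized KdV flow. Hence $\phi=\psi^2$ obeys the adjoint equation $\phi_\tau=-6u\phi_x-\phi_{xxx}$. For any field $f$ it follows that
\begin{equation}
\frac{d}{d\tau}\int\psi^2f\,dx=\int\psi^2\,\mathcal Df\,dx,\qquad \mathcal Df\equiv f_\tau+6(uf)_x+f_{xxx}.
\end{equation}
Substituting Eq.~\eqref{eq:kdv}, we find
\begin{equation}
\mathcal D(u^2)=6u^2u_x+6u_xu_{xx},\qquad \mathcal D(u_{xx})=-12u_xu_{xx},
\end{equation}
so that $\mathcal D(u^2+\frac12u_{xx})=2(u^3)_x$. The force~\eqref{eq:coforce} is therefore a total time derivative,
\begin{equation}
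\dot P=-\frac{3g_3\kappa}{16}\,\frac{dK}{dt},\qquad
K=\int\psi^2\left(u^2+\tfrac12u_{xx}\right)dx=\int u\left(\psi_x^2+\kappa^2\psi^2\right)dx .
\label{eq:total}
\end{equation}
The last form follows from $\psi_{xx}=(\kappa^2-u)\psi$. It shows that $K$ is of order $\kappa^4$ even when $u$ is a rough thermal field.

The identity holds at any amplitude of $u$. Since $\partial_X$ commutes with the integrable flow, the corresponding part of $\xi$ is a total derivative too. Both have zero spectral weight at zero frequency, and the long-wave part of $S_3^+$ must be dropped. Equation~\eqref{eq:total} is the first-order form of the Gardner transformation~\cite{MGK}. It reflects the known asymptotic integrability of unidirectional waves one order beyond KdV~\cite{Kodama,GPR}.

\subsection{Scaling of $\lambda(\epsilon)$}

Equations~\eqref{eq:gsize} and \eqref{eq:Sres} now select a single term of $\mathcal S$ for each parity:
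\begin{equation}
\mathcal S(k)\simeq
\begin{cases}
6s_3\,g_3^2\,\epsilon^3\,|k|^{-1/3}, & m\ \text{even},\\[2pt]
(12/\pi^2)\,g_4^2\,\epsilon^4\,\ell^2, & m\ \text{odd}.
\end{cases}
\label{eq:Sfinal}
\end{equation}
Note that the $\gamma_T$ chain is driven mainly by the quartic coupling that thermal fluctuations generate from its sextic one.

From $\int_0^\infty y^s\sinh^{-2}y\,dy=2^{1-s}\Gamma(s+1)\zeta(s)$ we have
\begin{equation}
\int\frac{dk}{2\pi}\,|k|^{4-b}\,\hat r_s(k)^2=d_b\,\kappa^{7-b},\qquad d_b=\frac{\Gamma(7-b)\,\zeta(6-b)}{\pi^{6-b}},
\end{equation}
so that $d_0=16/21$ and $d_{1/3}=0.6058$. Equations~\eqref{eq:sigma}, \eqref{eq:c0} and \eqref{eq:Da} then give the exponent of a soliton with parameter $\kappa$:
\begin{align}
\lambda_s&\simeq c_0\left(\tfrac23s_3d_{1/3}\right)^{1/3}|g_3|^{2/3}\,\epsilon\,\kappa^{14/9}=0.1485\,|g_3|^{2/3}\,\epsilon\,\kappa^{14/9} &&(m\ \text{even}),
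\label{eq:lseven}\\
\lambda_s&\simeq c_0\left(\tfrac{64}{63\pi^2}\right)^{1/3}|g_4|^{2/3}\,\epsilon^{4/3}\kappa^{5/3}\ell^{2/3}=0.1356\,|g_4|^{2/3}\,\epsilon^{4/3}\kappa^{5/3}\ell^{2/3} &&(m\ \text{odd}).
\label{eq:lsodd}
\end{align}
These expressions do not use (H2). Their relative errors are $O(1/\Lambda)+O(\kappa^{1/3})$ and $O(1/\ell)$ respectively (Appendix~\ref{app:err}). Up to logarithms, $\lambda_s/\kappa^3$ is at most of order $\epsilon^{14/27}$, which justifies the white-noise limit.

Both exponents increase with $\kappa$. Following (H2), we insert the value~\eqref{eq:top} of the tallest soliton. This multiplies the two constants by $3^{14/27}$ and $3^{5/9}$, and gives Eq.~\eqref{eq:main}.

\subsection{Scaling without a single dominant soliton}
\label{sec:scaling}

The powers of $\epsilon$ can be obtained without singling out one soliton. On the KdV time scale, the phonons of Eq.~\eqref{eq:Sfinal} act on the whole long-wave field as a bath:
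\begin{equation}
u_t=-\tfrac1{24}\left(u_{xxx}+6uu_x\right)-Ru-2\eta_x .
\label{eq:langevin}
\end{equation}
Here $\eta$ is white in time and has spatial spectrum $\mathcal S(k)$. Stationarity of the thermal state requires $2R(k)\cdot8\epsilon=4k^2\mathcal S(k)$, which fixes the damping $R(k)=k^2\mathcal S(k)/4\epsilon$. For even $m$ this is the $|k|^{5/3}$ law of phonon kinetic theory~\cite{Pereverzev,LS}.

Measure $x$, $t$ and $u$ in units of $\epsilon^{-1/3}$, $\epsilon^{-1}$ and $\epsilon^{2/3}$. The KdV terms and the thermal state then contain no parameter. Only the rescaled size $N\epsilon^{1/3}$ and the rescaled bath strength $\mu=R(\epsilon^{1/3})/\epsilon$ remain, with
\begin{equation}
\mu\propto g_3^2\,\epsilon^{14/9}\quad(m\ \text{even}),\qquad \mu\propto g_4^2\,\epsilon^{8/3}\ell^2\quad(m\ \text{odd}).
\end{equation}
Equation~\eqref{eq:langevin} is an integrable system in weak noise, and we apply to it the cube-root law of Ref.~\cite{LK}. If the largest exponent is carried by long waves, which is weaker than (H2), then
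\begin{equation}
\lambda\simeq\epsilon\,\mu^{1/3}F(N\epsilon^{1/3}),
\label{eq:fss}
\end{equation}
where $F$ depends only on the parity of $m$. This reproduces Eq.~\eqref{eq:nu}, and it does not require $\Lambda$ to be large. For even $m$ it also implies a relation between two measurable slopes, whatever the form of $F$:
\begin{equation}
\frac{\partial\ln\lambda}{\partial\ln\epsilon}=\nu+\frac13\,\frac{\partial\ln\lambda}{\partial\ln N}.
\label{eq:slopes}
\end{equation}

\subsection{Comparison with simulations}

Table~\ref{tab} compares Eq.~\eqref{eq:nu} with the published exponents. A fit at fixed $N$ also includes the variation of $\Lambda$. From Eq.~\eqref{eq:top}, $\partial\ln\Lambda/\partial\ln\epsilon=1/(3\Lambda-1)$, so the local slope for even $m$ is
\begin{equation}
\nu_{\rm eff}=\nu+\frac{14}{27\,(3\Lambda-1)} .
\end{equation}
For $N=1023$ and $10^{-4}\le\epsilon\le10^{-2}$, Eq.~\eqref{eq:top} without the $O(1)$ term gives $4.3\le\Lambda\le5.9$. For odd $m$ the factors $\Lambda$ and $\ell$ shift the slope in opposite directions, and we quote no corrected value.

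\begin{table}[h]
\caption{Exponents of $\lambda(\epsilon)$. The fourth column is the predicted local slope at $N=1023$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccc}
Chain & $m$ & $\nu$ & $\nu_{\rm eff}$ & Ref.~\cite{BPP} & Ref.~\cite{G}\\
\hline
$\alpha+\beta$ & 4 & $41/27=1.519$ & $1.55$--$1.56$ & $1.57$ ($N=1024$), near $3/2$ (large $N$) & $1.55\pm0.07$\\
$\beta_T$ & 5 & $17/9=1.889$ & & $1.88$--$1.90$ & $1.86\pm0.10$\\
$\gamma_T$ & 6 & $59/27=2.185$ & $2.22$--$2.23$ & $2.2$ & $2.19\pm0.05$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The theory accounts for all three exponents. It also accounts for two trends reported in Ref.~\cite{BPP} for the $\alpha+\beta$ chain: $\lambda$ grows slowly with $N$, and the fitted exponent decreases slowly with $N$. The corrections of order $\kappa^{1/3}$ and $1/\ell$ are not small in the simulated range, so agreement in the second decimal should not be overinterpreted. We have not compared the prefactors with data.

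Two intermediate quantities of Ref.~\cite{G} can also be compared. Its first Toda mode $J_1$ is the gap between the two highest localized Lax levels. By Eq.~\eqref{eq:top} this gap is of order $\epsilon/\kappa\propto\epsilon^{2/3}\Lambda^{-1/3}$. The local slope is $0.64$--$0.65$, against the measured $0.63$.

The noise on $J_1$ agrees less well. We predict the long-time intensity $D_1/\kappa^2$, which scales with powers $35/9$, $5$ and $53/9$ of $\epsilon$. The fitted powers are $3.6\pm0.15$, $4.53\pm0.25$ and $5.53\pm0.09$. A possible reason is the length of the runs, which was $50$--$100$ time units in the last two cases. On such times the bounded oscillations of the eigenvalues, like the one in Eq.~\eqref{eq:total}, cannot be separated from diffusion. Longer runs would test this point directly.

\section{Conclusion and Discussion}
\label{sec:diss}

We have derived a stochastic soliton model from the FPUT Hamiltonian and computed its parameters. Chaos results from the shear $dv/dP$ of a thermal soliton, combined with the fluctuating curvature of the potential that the phonons create for it. For even $m$ the relevant resonances involve three phonons running against the soliton, and for odd $m$ they involve four phonons. The fractional exponents follow from these resonances and from the soliton width $\epsilon^{-1/3}$.

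\subsection{Other modes}

We have not derived (H2), but rough estimates support it. A Toda mode with wave number $k\gg\epsilon^{1/3}$ is localized over a length $k^2/\epsilon$ and has a nonlinear frequency shift of order $\epsilon^2/k^3$. The cube-root law gives it an exponent of order $[\epsilon^4k^{-6}R(k)]^{1/3}$, which decreases with $k$. The mechanism that operates near the linear chain gives $\epsilon^{m-2}$~\cite{BPP}, which is smaller than Eq.~\eqref{eq:main} for every $m\ge4$.

Weak coupling between unstable units can raise a Lyapunov exponent above its single-unit value~\cite{Daido}. Collisions between solitons of nearly equal height may have this effect. They would modify the function $F$ in Eq.~\eqref{eq:fss}, and leave Eqs.~\eqref{eq:nu} and \eqref{eq:slopes} unchanged.

\subsection{Thermodynamic limit}

A soliton lives for a time $\tau_s\sim1/R(\kappa)$, which is of order $\epsilon^{-23/9}$ in the $\alpha+\beta$ chain. When $N\gg\tau_s$, a perturbation cannot reach the tallest soliton before that soliton decays. We therefore expect the growth of $\lambda$ with $N$ to stop, with $N$ replaced by $\tau_s$ in Eq.~\eqref{eq:top}. For the $\alpha+\beta$ chain this would give $\Lambda\to\frac{20}{9}\ln(1/\epsilon)$ and a finite thermodynamic limit. We state this as a conjecture.

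\subsection{Disordered chains}

Let the cubic coefficient have independent fluctuations of variance $\Delta^2$ about its mean. Only $n=0$ then survives in the force correlation, and $\mathcal S\simeq2\Delta^2\epsilon^2\int dt\,e^{ikt}J_0(2t)^2\simeq(2/\pi)\Delta^2\epsilon^2\ell$. This gives $\lambda_s\propto\epsilon^{11/9}$ up to logarithms, close to the exponents $1.17$ and $1.19$ found for weak disorder in Ref.~\cite{BPP}. The comparison is only indicative. We have not estimated the errors in this case, and the competing law $\lambda\propto\epsilon$, seen there for strong disorder, should prevail at sufficiently small $\epsilon$.

\appendix

\section{Phonon integrals}
\label{app:int}

Throughout this appendix $0<k\sim\kappa$ and $v-1\simeq\kappa^2/6$. We use
\begin{equation}
J_{2n}(2t)=\int_0^{4\pi}\frac{dk_1}{4\pi}\,e^{i(k_1n-\omega_{k_1}t)},
\end{equation}
where long right-moving waves have $k_1$ near $0$ modulo $4\pi$, and long left-moving waves have $k_1$ near $2\pi$.

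\emph{One and two phonons.} We have $S_1=0$ because $|\omega_k|<vk$. Neumann's addition theorem gives
\begin{equation}
\sum_ne^{-ikn}J_{2n}(2t)^2=\tfrac12J_0\!\left(4t\sin\tfrac k4\right)+\tfrac12J_0\!\left(4t\cos\tfrac k4\right).
\end{equation}
The first term contains the co-moving pairs. It has no weight at frequency $vk$, since $4\sin(k/4)<vk$. The second term gives $S_2\simeq1/4$.

\emph{Three phonons.} The sum over $n$ in Eq.~\eqref{eq:Sj} forces $k_1+k_2+k_3$ to equal $k$ or $k+2\pi$ modulo $4\pi$. In the second case we shift each $k_i$ by $2\pi$, which reverses the frequencies. The two contributions are then
\begin{equation}
S_3^\pm=\frac12\int\frac{dk_1dk_2}{(4\pi)^2}\,2\pi\,\delta\!\left(\pm vk-\omega_{k_1}-\omega_{k_2}-\omega_{k-k_1-k_2}\right).
\end{equation}
Put $x=(k-k_1)/4$, $y=(k-k_2)/4$ and $\Delta_\pm=\pm vk-\omega_k$. The sum of the three frequencies is
\begin{equation}
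\omega_k+8\sin x\sin y\sin\!\left(\tfrac k2-x-y\right)=\omega_k+4\sin x\left[\cos\!\left(2y+x-\tfrac k2\right)-\cos\!\left(x-\tfrac k2\right)\right].
\end{equation}
The $y$ integral follows from $\int_0^\pi dy\,\delta(A-C\cos2y)=[C^2-A^2]_+^{-1/2}$, where the subscript restricts to positive arguments. We obtain the exact formula
\begin{equation}
S_3^\pm=\frac1\pi\int_{-\pi/2}^{\pi/2}dx\left[16\sin^2x\,\sin^2\!\left(x-\tfrac k2\right)-8\Delta_\pm\sin x\,\cos\!\left(x-\tfrac k2\right)-\Delta_\pm^2\right]_+^{-1/2}.
\end{equation}

For $S_3^-$ we have $\Delta_-\simeq-2k$. With $x=k^{1/3}s$ the bracket tends to $16k^{4/3}(s^4+s)$, and so
\begin{equation}
S_3^-\simeq\frac{k^{-1/3}}{4\pi}\left(\int_0^\infty+\int_{-\infty}^{-1}\right)\frac{ds}{\sqrt{s^4+s}}
=\frac{k^{-1/3}}{12\pi}\left[B\!\left(\tfrac16,\tfrac13\right)+B\!\left(\tfrac13,\tfrac12\right)\right].
\end{equation}
Since $B(\frac16,\frac13)=2B(\frac13,\frac12)$, this equals $s_3k^{-1/3}$.

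For $S_3^+$ we have $\Delta_+\simeq k(4\kappa^2+k^2)/24$. The integral is dominated by $x\sim\kappa$ and is of order $\kappa^{-1}$. A region $x\sim k_*\gg\kappa$ contributes an amount of order $1/k_*$.

\emph{Four phonons.} Take $t>0$ and set $y_\pm=t\pm n$. In the region $y_-\gg y_+^{1/3}$, $y_+\gg y_-^{1/3}$, Debye's formula reads
\begin{equation}
J_{2n}(2t)\simeq\pi^{-1/2}(y_+y_-)^{-1/4}\cos\Phi ,
\end{equation}
with a rapidly varying phase $\Phi$. Beyond the edges of this region the function decays exponentially. The non-oscillating part of $J_{2n}^4$ is $3/(8\pi^2y_+y_-)$.

The external phase in Eq.~\eqref{eq:Sj} is $ky_-+k(v-1)t$. It is small for $y_-\ll1/k$, because there $t\lesssim y_-^3\ll\kappa^{-3}$, and it cuts off the integral at $y_-\sim1/k$. Using $dt\,dn=\frac12dy_+dy_-$ and doubling to include $t<0$, we find
\begin{equation}
S_4\simeq\frac3{8\pi^2}\int_1^{1/k}\frac{dy_-}{y_-}\int_{y_-^{1/3}}^{y_-^3}\frac{dy_+}{y_+}=\frac3{8\pi^2}\cdot\frac43\ln^2\frac1k\simeq\frac{\ell^2}{2\pi^2}.
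\end{equation}
The oscillating harmonics of $\cos^4\Phi$ are stationary against the external phase only at wave numbers of order $k$. They and the edges of the region contribute $O(\ell)$.

\emph{Five or more phonons.} The same asymptotics give $\sum_n|J_{2n}(2t)|^5=O(t^{-4/3})$. The time integral converges absolutely, so $S_j=O(1)$ for $j\ge5$.

\section{Size of the neglected terms}
\label{app:err}

The following estimates are made by power counting within (H1).

\emph{Higher powers of the soliton.} A term of $W$ with $i$ factors $r_s$ and $j$ Wick-ordered phonon factors has a coefficient proportional to $g_{i+j-1}$. By Eq.~\eqref{eq:gsize}, its contribution to $D_2$ is of order
\begin{equation}
g_{i+j-1}^2\,\epsilon^j\,\kappa^{4i+3}S_j\lesssim\epsilon^{m-1}\kappa^7\,(\Lambda\kappa)^{i-1}S_j .
\label{eq:count}
\end{equation}
We measure such terms in units of $\epsilon^{m-1}\kappa^7$. The retained term is then $\kappa^{-1/3}$ for even $m$ and $\ell^2$ for odd $m$. Apart from co-moving long waves, every $S_j$ is at most of order $\kappa^{-1/3}$. Terms with $i\ge2$ therefore vanish as a power of $\kappa$, and those with $i=1$, $j\ge5$ are $O(1)$.

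\emph{Co-moving long waves.} Resonances of these waves need $j\ge3$. Their phase space is $S_j\sim\kappa^{j-1}/\kappa^3$, and distortion by the soliton changes this only by a factor of order one. Equation~\eqref{eq:count} gives them the weight $\Lambda^{i-1}\kappa^{i+j-5}$. There are three cases.
\begin{itemize}
\item Terms with $i+j=4$ cancel by Eq.~\eqref{eq:total}. At a wave number $k_*\gtrsim\kappa$, lattice corrections to KdV leave at most a fraction $k_*^2$ of the free-phonon weight $1/k_*$. The residue is $O(1)$.
\item Terms with $i+j=5$ have $i\le2$ and weigh at most $\Lambda$. For odd $m$ this is a relative correction $\Lambda/\ell^2=O(1/\ell)$. For even $m$ they carry an extra factor $\epsilon$.
\item Terms with $i+j\ge6$ vanish as a power of $\kappa$.
\end{itemize}

\emph{Toda interactions.} A phonon with wave number $k_*\gg\kappa$ acquires a phase of at most $O(\kappa/k_*)$ in crossing the soliton. Its interaction with the other phonons is controlled by $\epsilon/k_*^3$. For even $m$, where $k_*\sim\kappa^{1/3}$, both parameters vanish as powers of $\kappa$. For odd $m$ they are small except at the edges of the logarithmic region of $S_4$.

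Thermal waves also distort the eigenvector in Eq.~\eqref{eq:force}. They perturb the eigenvalue problem by $\int\psi^2\delta u\,dx\sim(\epsilon\kappa)^{1/2}$, while the level lies at a distance $\kappa^2$ from the band. The relative distortion is $\Lambda^{-1/2}$ and has zero mean at first order, so $D_2$ and $dv/dP$ change by a relative amount $O(1/\Lambda)$. Shorter waves add to $\psi_{n+1}^2-\psi_n^2$ a ripple of relative variance $\epsilon/(\kappa^2k_*)$ per octave. This is dominated by $k_*\sim\kappa$ and is again $O(1/\Lambda)$.

\emph{Tangent dynamics.} The reaction of the phonons produces no mean restoring force, because the thermal state is translation invariant. It does produce friction, $\dot P\simeq-D_1/2\epsilon$, by the fluctuation-dissipation relation. Since $D_1\sim\lambda^3$, we have
\begin{equation}
\frac1{\lambda\tau_s}\sim\frac{D_1}{\lambda\,\epsilon P}\sim\Lambda\left(\frac\lambda{\kappa^3}\right)^2\ll1 .
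\end{equation}
So $\kappa$ is constant over many Lyapunov times, and friction is negligible. The terms containing $\partial_P\partial_XU$ have intensity $D_1/P^2\lesssim\tau_s^{-1}$ and are negligible too.

A change $\delta\kappa$ alters the phases of the phonons that overlap the soliton by at most $\delta\kappa/\kappa$. The displacement $\delta X\sim\kappa\,\delta\kappa/\lambda$ alters the phase of the force by $\kappa\,\delta X$, which is larger by the factor $\kappa^3/\lambda$. This justifies linearizing at fixed $U$.

Equation~\eqref{eq:total} adds to $\xi$ a term $\dot h$ with $h\sim g_3\kappa^5$. Absorbing $h\,\delta X$ into the velocity leaves a term $h^2\delta X$. Its relative size is $h^2/\lambda^2\sim|g_3|^{2/3}\Lambda^2\kappa^{8/9}\ll1$.

\emph{Range of sizes.} For $N\gg\lambda^{-1}$ the soliton meets new phonons throughout a Lyapunov time. In a shorter chain $\xi$ is quasi-periodic, and it acts as white noise if many of its frequencies lie within $\lambda$ of zero. Counting the resonances, this requires $N^3\kappa^{2/3}\lambda\gg1$ for even $m$ and $N^4\kappa\lambda\gg1$ for odd $m$.

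Repeated crossings displace a phonon at an average rate $O(\kappa/N)$. Over a Lyapunov time, the phonons of the two trajectories therefore separate by $\delta\kappa/(N\lambda)$. This is smaller than $\delta X$ by the factor $1/(N\kappa)$. The upper limit on the size is $N\ll\tau_s$. For the $\alpha+\beta$ chain the resulting range is $\epsilon^{-47/81}\ll N\ll\epsilon^{-23/9}$, up to logarithms.

\end{document}
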